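# Encoding Mad Families as Effectively Closed Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Mathias, no infinite maximal almost disjoint (mad) family is analytic. Nies recently asked whether the computable members of a $\Pi^0_1$ class can nevertheless form a mad family among the computable sets. We show that they can. Our class has no other members, and its Cantor–Bendixson rank is the least possible for such a class. The construction extends to every level of the hyperarithmetic hierarchy. It also yields a closed set that is a mad family inside the $\omega$-model of hyperarithmetic sets. Hence Mathias's theorem is unprovable from $\Sigma^1_1$ dependent choice, even for closed families.

## 1. Introduction

Zorn's lemma supplies maximal almost disjoint families of sets of natural numbers, but Mathias proved that the infinite ones are never analytic [7]. The notion has an effective counterpart, in which the members are computable and maximality is tested only against computable sets. Lempp, Miller, Nies, and Soskova studied how hard it is to list such a family [6]. A simple diagonalisation shows that no uniformly computable list will do.

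A family can also be described without being listed, as the set of paths through a computable binary tree, that is, as a $\Pi^0_1$ class. Nies asked whether some $\Pi^0_1$ class has infinitely many computable members that together are maximal almost disjoint among the computable sets [1, Problem 2.3].

**Example 1.1 (Branches).** For $z\in2^\omega$, let $B(z)$ be the set of finite initial segments of $z$. These sets are pairwise almost disjoint, and they form a $\Pi^0_1$ class of subsets of $2^{<\omega}$. However, the computable set $\{1,01,001,\dots\}$ has at most one string on each branch, so maximality fails.

We could deal with this particular set by attaching it to one branch as a *payload*. Treating all computable sets at once is harder. A set may reveal its elements very slowly, or turn out to be finite, and meanwhile the class must keep every possible payload available. Being closed, the class then contains all limits of these possibilities. The limits must also be infinite and almost disjoint from everything else.

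Our solution is to let a branch name its next payload string and then pause, with a run of zeros, until the choice is confirmed. A choice that is never confirmed leaves an eventually zero branch with a finite payload. Such a branch is a harmless member of the family.

We first develop this encoding (Section 3) and use it to answer Nies's question with a class all of whose members are computable (Section 4). We then replace the computable sets by larger Turing ideals (Section 5) and show where the strong form of the result stops (Section 6). Earlier work is discussed in Section 7. Figure 1 summarises the results.

| Ideal $I$ | $P\cap I$ can be mad in $I$ | $P$ itself can be mad in $I$ |
|---|---|---|
| Computable sets | yes | yes, with optimal rank (§4) |
| Sets computable from $0^{(\alpha)}$ | yes | yes (§5.2) |
| Arithmetic sets, other computable limit levels | yes | yes (§5.3) |
| Hyperarithmetic sets | yes (§5.3) | no (§6) |
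| All sets | no [7] | no [7] |

*Figure 1. Mad families obtainable from a $\Pi^0_1$ class $P$*

**Convention 1.2.** Subsets of an infinite computable set are identified with subsets of $\omega$ through a computable bijection. We write $\sqsubseteq$ for the prefix order. The binary strings are listed by length, and then lexicographically, as $\sigma_0,\sigma_1,\dots$. Thus $\sigma_0$ is empty and $|\sigma_m|\le m$. The $e$th computably enumerable (c.e.) set of binary strings is $W_e$, or $W_e^g$ with oracle $g$. *Cone $d$* consists of the finite and infinite binary sequences that extend $0^d1$.

## 2. Background: Families and Classes

A *Turing ideal* is a nonempty collection of sets that is closed under join and closed downwards under $\le_T$. A function belongs to an ideal if its graph does.

**Definition 2.1 (Mad Family).** Two sets are *almost disjoint* if their intersection is finite. An *almost disjoint family* consists of infinite, pairwise almost disjoint sets. It is *mad in* a Turing ideal $I$ if it is infinite, it is contained in $I$, and every infinite set in $I$ has infinite intersection with one of its members.

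A $\Pi^0_1$ class in $2^\omega$ or $\omega^\omega$ is the set $[S]$ of infinite paths through a computable tree $S$. A function $Z$ is a *$\Pi^0_1$ singleton* if $\{Z\}$ is such a class. For a closed set $P$, the set of its limit points is $P'$.

We need the following standard facts [9, Chapters I–III; 11, §§VIII.3–4].

- **(H1)** The jump hierarchy along a computable well-order is defined by $H_b=(\bigoplus_{c\prec b}H_c)'$. The degree of $\bigoplus_bH_b$ depends only on the order type $\alpha$ and is written $0^{(\alpha)}$. It contains a $\Pi^0_1$ singleton in $\omega^\omega$. The sets computable from some $0^{(\alpha)}$ form the ideal $\mathrm{HYP}$ of hyperarithmetic sets. They are exactly the $\Delta^1_1$ sets.
- **(H2)** Some computable linear order has a largest well-ordered initial segment of type $\omega_1^{\mathrm{CK}}$ [3].
- **(H3)** The hyperarithmetic sets have an indexing $D_j$ by a $\Pi^1_1$ set of numbers, on which both $n\in D_j$ and $n\notin D_j$ are $\Pi^1_1$. Every $\Pi^1_1$ relation on numbers can be uniformised by a partial function with a $\Pi^1_1$ graph.
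- **(H4)** $\mathrm{HYP}$ is an $\omega$-model of $\Sigma^1_1\text{-}\mathsf{DC}_0$.

## 3. Branches with Payloads

We code sequences of numbers in unary. For $\nu\in\omega^{<\omega}$ of length $k$, let
$$\bar\nu=0^{\nu(0)}1\cdots0^{\nu(k-1)}1,\qquad \|\nu\|=|\bar\nu|,\qquad \hat\nu=\bar\nu\,0^\omega .$$
For $f\in\omega^\omega$, let $\hat f=0^{f(0)}1\,0^{f(1)}1\cdots$. Every point of $2^\omega$ is $\hat p$ for exactly one finite or infinite sequence $p$. The eventually zero points $\hat\nu$ are called *stalled*.

**Definition 3.1 (Payload).** For a finite or infinite sequence $p$ and $z=\hat p$, let
$$\mathrm{Pay}(z)=\{\sigma_{p(n)} : n<|p|,\ n\text{ odd},\ |\sigma_{p(n)}|>\|p{\upharpoonright}n\|\},\qquad A(z)=B(z)\cup\mathrm{Pay}(z).$$

Entries at odd positions name payload strings, whereas those at even positions are free to carry other information. Stalled points have finite payloads.

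**Example 3.2.** For $\nu=\langle0,3\rangle$, we have $\hat\nu=1\,0001\,0^\omega$. Since $\sigma_3=00$ is longer than $\|\langle0\rangle\|=1$, the set $A(\hat\nu)$ is the branch $B(\hat\nu)$ together with the string $00$.

**Lemma 3.3 (Encoding).** *The following properties hold.*

1. *If $\nu\sqsubseteq p$, then $A(\hat p)$ and $A(\hat\nu)$ contain the same strings of length at most $\|\nu\|$.*
2. *If $y\ne z$ and both $\mathrm{Pay}(z)\cap A(y)$ and $\mathrm{Pay}(y)\cap A(z)$ are finite, then $A(y)$ and $A(z)$ are almost disjoint.*
3. *Let $K\subseteq2^\omega$ be a nonempty $\Pi^0_1$ class, and let $U$ be a computable set of strings that includes $B(z)$ for all $z\in K$. Then $z\mapsto A(z)\cap U$ is a degree-preserving homeomorphism from $K$ onto a $\Pi^0_1$ class of infinite subsets of $U$.*

*Proof.* (1): The two points agree on their first $\|\nu\|$ bits, and payload strings named after $\nu$ are longer than $\|\nu\|$.

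(2): The remaining part of the intersection lies in $B(y)\cap B(z)$, which is finite.

(3): We have $\sigma_m\in\mathrm{Pay}(z)$ iff $\bar\nu\,0^m1\sqsubseteq z$ for some $\nu$ of odd length with $\|\nu\|<|\sigma_m|$. There are finitely many such $\nu$, so the map is computable and total on $2^\omega$. A set lies outside the image of $K$ iff one of its basic neighbourhoods has a preimage disjoint from $K$. That preimage is clopen, so the condition on the neighbourhood is c.e. by compactness. Hence the image is $\Pi^0_1$.

It remains to compute $z=\hat p$ from $Y=A(z)\cap U$. If positions $n<n'$ both contribute to the payload, then
$$|\sigma_{p(n')}|>\|p{\upharpoonright}n'\|\ge p(n)+1\ge|\sigma_{p(n)}|+1 .$$
Thus a payload never contains strings of consecutive lengths. Consequently,
$$B(z)=\{\tau\in Y:\tau0\in Y\text{ or }\tau1\in Y\}.$$
This formula gives a computable inverse. ∎

## 4. Mad Families — The Computable Case

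### 4.1. The Construction

We run infinitely many processes. Process $d$ builds a branch in cone $d$, and tries to load it with infinitely many strings from some $W_e$. It must keep clear of the sets built for smaller indices. To know which of these it should wait for, it guesses how often each of their processes will act.

A *guess* is a finite sequence over $\omega\cup\{\infty\}$. List the guesses computably and without repetition as $a_0,a_1,\dots$, with $|a_d|\le d$. Process $d$ holds the guess $a_d$. If $c<|a_d|$, its *$c$th predecessor* is the process that holds $a_d{\upharpoonright}c$.

Each process maintains a sequence of odd length, initially $\langle d\rangle$. If $\nu$ is the sequence of process $d$ at the start of stage $s$, let
$$K_d[s]=\{z\sqsupseteq\bar\nu:\text{ for all }m,\ z\sqsupseteq\bar\nu\,0^m1\text{ implies }z\sqsupseteq\bar\nu\,0^m1\,0^s\}.$$
Put $K[s]=\{0^\omega\}\cup\bigcup_dK_d[s]$. Membership of a stalled point in $K[s]$ is decidable.

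**Definition 4.1 (Action).** Consider stage $s$ and a process $d\le s$ with guess $a$ and current sequence $\nu$. Let $e=|a|$. A number $m\le s$ is *eligible* if the following conditions hold at the start of the stage.

- **(E1)** The string $\sigma_m$ has been enumerated into $W_e$, and $|\sigma_m|>\|\nu\|$.
- **(E2)** For each $c<e$ with $a(c)\in\omega$, the $c$th predecessor has acted exactly $a(c)$ times.
- **(E3)** For each $c<e$ with $a(c)=\infty$, the sequence $\mu$ of the $c$th predecessor satisfies $\|\mu\|\ge|\sigma_m|$ and $\sigma_m\notin A(\hat\mu)$.
- **(E4)** If $\sigma_m=\tau0^j$ with $\tau\in\mathrm{Pay}(\hat\nu)$, then $\tau0^\omega\notin K[s]$.
- **(E5)** No cone numbered $e$ or higher contains both $\sigma_m$ and an element of $\mathrm{Pay}(\hat\nu)$.

If some number is eligible, the process *acts*: it appends the two entries $m,s$ to $\nu$, where $m$ is the least eligible number.

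Let $K=\bigcap_sK[s]$.

**Lemma 4.2 (Shape of $K$).** *The class $K$ is $\Pi^0_1$, and its part in cone $d$ is as follows.*

1. *If process $d$ acts infinitely often, its sequences converge to a computable function $f_d$, and the part is $\{\hat f_d\}$.*
2. *Otherwise, let $\nu$ be its final sequence. The part is $\{\hat\nu\}\cup\{\bar\nu\,0^m1\,0^\omega:m\in\omega\}$.*

*Proof.* The classes $K[s]$ are uniformly $\Pi^0_1$. They decrease with $s$. This is clear for a process that does not act. For one that acts at stage $s$, the new code is $\bar\nu\,0^m1\,0^s1$, and all its extensions lie in $K_d[s]$.

In case (1), the sets $K_d[s]$ are nonempty and compact, and they fix longer and longer initial segments of $\hat f_d$. In case (2), their intersection consists of the extensions of $\bar\nu$ with at most one further $1$. ∎

### 4.2. Correctness

**Theorem 4.3 (Computable Mad Class).** *There is a $\Pi^0_1$ class $P\subseteq2^\omega$ that is mad in the ideal of computable sets and for which $P''$ has at most one element. In particular, all members of $P$ are computable.*

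*Proof.* Let $P=\{A(z):z\in K\}$. By Lemmas 3.3 and 4.2, this is an infinite $\Pi^0_1$ class of infinite computable sets, and it is homeomorphic to $K$. Each cone contains at most one limit point of $K$, so $K''\subseteq\{0^\omega\}$.

Call a guess *true* if each of its entries is the total number of actions of the corresponding predecessor. By induction, there is exactly one true guess of each length $e$, and the true guesses extend one another. Let $d_e$ be the process that holds the true guess of length $e$. Then $d_e\ge e$.

A process whose guess is not true acts finitely often. Indeed, if a finite entry is wrong, (E2) fails at all late stages. If an entry $\infty$ is wrong, (E3) bounds the lengths of the strings the process can choose, whereas (E1) forces these lengths to grow. Thus every nonstalled point of $K$ has the form $z_e=\hat f_{d_e}$, where $d_e$ acts infinitely often.

**Disjoint:** By Lemma 3.3(2), it suffices to show that $\mathrm{Pay}(z_e)\cap A(y)$ is finite for all $y\in K$ other than $z_e$.

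Suppose that $y$ is stalled, so that $\mathrm{Pay}(y)$ is finite. If $\mathrm{Pay}(z_e)\cap B(y)$ were infinite, it would contain a string $\tau$ with $\tau0^\omega=y$ and a later string $\tau0^j$. Since $y\in K[s]$ for all $s$, this contradicts (E4).

If $y=z_c$ with $c<e$, the intersection is empty by (E3) and Lemma 3.3(1).

If $y=z_c$ with $c>e$, the two payloads are disjoint by the previous case. Moreover, all but finitely many strings of $B(z_c)$ lie in cone $d_c>e$. By (E5), this cone contains at most one element of $\mathrm{Pay}(z_e)$.

**Maximal:** Suppose that an infinite computable set $V$ is almost disjoint from every member of $P$. Choose $e$ with $V=W_e$. If $V$ meets only finitely many cones, use padding to choose $e$ larger than all their numbers.

Assume that process $d_e$ has a final sequence $\nu$. Remove from $V$

- the strings of length at most $\|\nu\|$;
- the elements of $A(z_c)$, for those $c<e$ for which $z_c$ exists;
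- the elements of $B(\tau0^\omega)$, for those $\tau\in\mathrm{Pay}(\hat\nu)$ with $\tau0^\omega\in K$.

Only finitely many strings are removed. Some remaining string $\sigma_m$ satisfies (E5), because either $V$ meets infinitely many cones or it meets none numbered $e$ or higher.

At all late stages, $m$ also satisfies (E1)–(E3), since the guess is true. It eventually satisfies (E4) as well, since a point outside $K$ is eventually outside $K[s]$. So the process acts again, contrary to assumption.

Hence $d_e$ acts infinitely often, and $\mathrm{Pay}(z_e)$ is an infinite subset of $V$. This contradicts the choice of $V$. ∎

Theorem 4.3 answers Nies's question positively.

### 4.3. Optimality of the Rank

**Theorem 4.4 (Rank Bound).** *If a $\Pi^0_1$ class $P\subseteq2^\omega$ is mad in the ideal of computable sets, then $P''\neq\emptyset$.*

*Proof.* Otherwise, by compactness, $P'$ is a finite collection of computable sets. Let $P_n$ consist of these sets and of the members of $P$ that differ from each of them below $n$. The classes $P_n$ are uniformly $\Pi^0_1$ and increasing, with union $P$. Each is finite, again by compactness.

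The set $N_n$ of numbers that belong to no member of $P_n$ is uniformly c.e. It is infinite, since it contains almost all of any member of $P\setminus P_n$. We can therefore compute $x_0<x_1<\cdots$ with $x_n\in N_n$. The resulting computable set is almost disjoint from every member of $P$, a contradiction. ∎

## 5. Mad Families in Larger Ideals

For larger ideals, the payloads depend on oracles, but the class must still have a computable definition. We store the oracles at the even positions of the branches, along with enough information to check them.

### 5.1. General Strategy

**Lemma 5.1 (Correctness Conditions).** *Let $I$ be a Turing ideal and $S\subseteq\omega^{<\omega}$ a computable tree such that $[S]\cap I$ is infinite. Assume the following conditions.*

**Disjoint:** *For distinct $f,h\in[S]\cap I$ and every stalled $y$, the set $\mathrm{Pay}(\hat f)$ is almost disjoint from $A(\hat h)$ and from $B(y)$.*

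**Maximal:** *If $V\in I$ is infinite and almost disjoint from $B(y)$ for every stalled $y$, then $V\cap A(\hat f)$ is infinite for some $f\in[S]\cap I$.*

*Then there is a $\Pi^0_1$ class $P\subseteq2^\omega$ such that $P\cap I$ is mad in $I$. If $[S]\subseteq I$, then $P\subseteq I$.*

*Proof.* Let $K=\{\hat p:p\in S\cup[S]\}$. A point $z$ belongs to $K$ iff every $\nu$ with $\bar\nu\sqsubseteq z$ belongs to $S$, so $K$ is $\Pi^0_1$. The set $U=\{\tau:\tau0^\omega\in K\}$ is computable and includes $B(z)$ for all $z\in K$. Take $U$ as the universe, and let $P=\{A(z)\cap U:z\in K\}$.

By Lemma 3.3(3), $P$ is $\Pi^0_1$, and its members in $I$ are those that come from $K\cap I$. There are infinitely many of them. They are pairwise almost disjoint by the first condition and Lemma 3.3(2).

Let $V\subseteq U$ be an infinite set in $I$. If $V\cap B(y)$ is infinite for some stalled $y$, then $U$ contains a string $\tau$ with $\tau0^\omega=y$. Hence $y\in K$, and $A(y)\cap U$ is a computable member of $P$ that meets $V$ in an infinite set. Otherwise, the second condition supplies a suitable member. ∎

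We obtain the trees by iterating an operation along a computable linear order $(L,\prec)$. For $g\in\omega^\omega$, let $g_c$ be its $c$th column. Let $g^b$ be the result of keeping the columns $c\prec b$ and setting all others to zero.

**Definition 5.2 (Rule and Solution).** A *rule* assigns to each $b\in L$ and $g\in\omega^\omega$ a pair of functions $t,w$, and has a $\Pi^0_1$ graph. It determines the function $f=\Gamma(b,g)$ given by
$$f(0)=b,\qquad f(2n+1)=t\bigl(\|f{\upharpoonright}(2n+1)\|\bigr),\qquad f(2n+2)=\langle g(n),t(n),w(n)\rangle .$$
A *solution at $b$* is a function $\Gamma(b,g)$ such that $g=g^b$ and $g_c=\Gamma(c,g^c)$ for all $c\prec b$.

The function $f$ is uniformly Turing equivalent to $g\oplus t\oplus w$. Its payload is contained in $\{\sigma_{t(N)}:t(N)\ne0\}$, and is infinite if $|\sigma_{t(N)}|>N$ for all $N$.

**Lemma 5.3 (Iteration).** *For every rule, the solutions are the paths through a computable tree $S$. Let $L_0$ be the largest well-ordered initial segment of $L$. Each $b\in L_0$ has exactly one solution $f_b$. Every solution at any $b\in L$ computes $f_c$ for all $c\in L_0$ with $c\prec b$.*

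*Proof.* The values $b,g,t,w$ can be read off from $f$ by a total computable functional. Hence the graph of $\Gamma$ is $\Pi^0_1$, and so is the set of solutions. If $\Gamma(b,g)$ is a solution and $c\prec b$, then $g_c$ is a solution at $c$. The remaining claims follow by transfinite induction along $L_0$. ∎

### 5.2. Principal Ideals

**Theorem 5.4 (Principal Ideals).** *Let $Z\in\omega^\omega$ be a $\Pi^0_1$ singleton. Some $\Pi^0_1$ class is mad in the ideal of $Z$-computable sets. In particular, this holds for the sets computable from $0^{(\alpha)}$, for every computable ordinal $\alpha$.*

*Proof.* Let $L=\omega$. Given $e$ and $g$, we search with oracle $Z\oplus g$ for strings $\tau_0,\tau_1,\dots$ in turn. The string $\tau_N$ is the first one in the enumeration of $W_e^Z$ that

1. has length greater than $N$ and is longer than all earlier $\tau_j$;
2. lies outside $A(\hat g_c)$ for all $c<e$;
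3. is not of the form $\tau_j0^i$ with $j<N$;
4. shares no cone numbered $e$ or higher with an earlier $\tau_j$.

If $\tau_N=\sigma_m$ is found after exactly $s$ steps, let $t(N)=m$ and $r(N)=s+1$. If it is never found, let $t(N)=r(N)=0$. Put $w=Z\oplus r$.

This is a rule: $Z$ is specified by a $\Pi^0_1$ condition, a claimed halting time can be checked, and a claim of divergence is $\Pi^0_1$. The functions $t$ and $r$ are computable from $Z\oplus g$, because either all searches succeed or both functions are eventually zero. By induction, every solution $f_e$ is computable from $Z$. We check the conditions of Lemma 5.1.

**Disjoint:** By (1) and (3), $\mathrm{Pay}(\hat f_e)$ is almost disjoint from every stalled branch. By (2), it is disjoint from $A(\hat f_c)$ for $c<e$. For $c>e$, the two payloads are therefore disjoint, and $\mathrm{Pay}(\hat f_e)\cap B(\hat f_c)$ is finite by (4).

**Maximal:** Suppose that an infinite $V\le_TZ$ is almost disjoint from all stalled branches and from all $A(\hat f_c)$. Choose $e$ with $V=W_e^Z$. If $V$ meets only finitely many cones, take $e$ larger than all their numbers.

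In each search, (1)–(3) exclude only finitely many elements of $V$, whereas infinitely many satisfy (4). So all searches succeed, and $\mathrm{Pay}(\hat f_e)$ is an infinite subset of $V$, a contradiction.

The last claim of the theorem follows from (H1). ∎

### 5.3. Limit Levels

For a nonzero limit ordinal $\lambda\le\omega_1^{\mathrm{CK}}$, let $I_\lambda$ consist of the sets computable from $0^{(\beta)}$ for some $\beta<\lambda$. The extreme cases are the arithmetic sets and $\mathrm{HYP}$.

For $\mathrm{HYP}$ we iterate along an ill-founded order. A set concentrated in one cone can then no longer be postponed until that cone has been dealt with, since the cone may be indexed by the ill-founded part. Instead, we make each payload converge to a point that is too simple to be a later branch.

**Theorem 5.5 (Limit Ideals).** *For every nonzero limit $\lambda\le\omega_1^{\mathrm{CK}}$, there is a $\Pi^0_1$ class $P\subseteq2^\omega$ such that $P\cap I_\lambda$ is mad in $I_\lambda$. If $\lambda<\omega_1^{\mathrm{CK}}$, we can take $P\subseteq I_\lambda$.*

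*Proof.* Write $\lambda=\omega\cdot\alpha$. Let $M$ be a computable well-order of type $\alpha$ if $\lambda<\omega_1^{\mathrm{CK}}$, and the order from (H2) otherwise. Order $L=M\times\omega$ lexicographically, coding pairs as numbers. Then $L_0$ has type $\lambda$.

We use a version of the jump for functions. Let $g^+(2n)=g(n)$. Let $g^+(2n+1)$ be one more than the running time of the $n$th machine with oracle $g$ on input $n$, or $0$ if it diverges. This operation has a $\Pi^0_1$ graph, and $g^+\equiv_Tg'$ uniformly.

Given $b=(a,e)$ and $g$, call $V=W_e^g$ *uncovered* if it is infinite and almost disjoint from every stalled branch and from every $A(\hat g_c)$ with $c\prec b$. If $V$ is not uncovered, let $t$ be identically zero. Otherwise, let $v$ be the leftmost point of $2^\omega$ all of whose initial segments have infinitely many extensions in $V$. It exists by König's lemma. Let $t(N)$ be the least $m$ such that $\sigma_m\in V$ extends $v{\upharpoonright}(N+1)$. In both cases, put $w=g^{+++}$.

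Being uncovered is $\Pi^0_3$ in $g$, and $v$ is computable from $g''$. Hence one algorithm computes $t$ from $b$ and $w$. The graph of the assignment says that $w=g^{+++}$ and that this algorithm never halts on an input $N$ with a value other than $t(N)$. This condition is $\Pi^0_1$, so we have a rule.

Uniformly in $b\in L_0$, we have
$$f_b\equiv_T\Bigl(\bigoplus_{c\prec b}f_c\Bigr)'''.$$
Let $\beta$ be the rank of $b$. By effective transfinite recursion, $\bigoplus_{c\prec b}f_c$ is Turing equivalent to the jump hierarchy along $\{c:c\prec b\}\times\{0,1,2\}$. This order has type $3\cdot\beta$, and $\beta\le3\cdot\beta<\beta+\omega$. By (H1), the functions $f_b$ with $b\in L_0$ generate $I_\lambda$.

A solution at $b\notin L_0$ computes all these functions and therefore lies outside $I_\lambda$. Thus $[S]\cap I_\lambda=\{f_b:b\in L_0\}$. If $\lambda<\omega_1^{\mathrm{CK}}$, this is all of $[S]$. We check the conditions of Lemma 5.1.

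**Disjoint:** Suppose that $b\in L_0$ has a nonempty payload. The payload is contained in an uncovered set, so it is almost disjoint from all stalled branches and from $A(\hat f_c)$ for $c\prec b$.

Now let $c\in L_0$ with $c\succ b$. The two payloads are almost disjoint by the previous paragraph. Let $v$ be the point chosen at $b$. Since $\sigma_{t(N)}$ extends $v{\upharpoonright}(N+1)$, the payload at $b$ is almost disjoint from $B(z)$ for every $z\ne v$. Finally, $v\le_Tf_b$, whereas $f_c$ computes the jump of $f_b$. Hence $\hat f_c\ne v$, and $\mathrm{Pay}(\hat f_b)\cap B(\hat f_c)$ is finite.

**Maximal:** Let $V\in I_\lambda$ be infinite and almost disjoint from all stalled branches. It is computable from some $f_c$ with $c=(a,n)\in L_0$. By padding, there is an $e>n$ such that $W_e^g=V$ whenever $g_c=f_c$. Then $b=(a,e)$ belongs to $L_0$, and $V$ is the set examined at $b$.

If $V$ is uncovered, $\mathrm{Pay}(\hat f_b)$ is an infinite subset of $V$. Otherwise, $V\cap A(\hat f_{c'})$ is infinite for some $c'\prec b$. ∎

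**Corollary 5.6 (Unprovability).** *The statement that no closed subset of $2^\omega$ is an infinite maximal almost disjoint family is not provable in $\Sigma^1_1\text{-}\mathsf{DC}_0$, even with full induction.*

*Proof.* Apply Theorem 5.5 with $\lambda=\omega_1^{\mathrm{CK}}$. In the $\omega$-model $\mathrm{HYP}$, a computable tree for $P$ codes a closed maximal almost disjoint family. The model sees that the family is infinite, because the stalled points give a computable sequence of distinct members. The claim follows from (H4). ∎

## 6. Hyperarithmetic Witnesses of Nonmaximality

For $\mathrm{HYP}$, Theorem 5.5 makes no claim about the members of $P$ outside the ideal. We show that the whole class cannot be almost disjoint. This is an effective form of Mathias's theorem. We claim no novelty for it and include a short proof to show that Section 5 is sharp.

Fix an infinite almost disjoint family $P\subseteq2^\omega$ that is $\Pi^0_1$.

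**Definition 6.1 (Positive Set and Separable Pair).** A set is *$n$-small* if it is covered by $n$ members of $P$ together with $\{0,\dots,n-1\}$. It is *positive* if it is not $n$-small for any $n$. A set *avoids* a class if it is almost disjoint from all members of the class. A pair of classes is *separable* if every positive hyperarithmetic set has a positive hyperarithmetic subset that avoids one of the two classes.

The set $\omega$ is positive, and if a finite union is positive, so is one of its terms. By compactness, a set is $n$-small iff all its finite subsets are. In particular, positivity is arithmetic.

**Lemma 6.2 (Fusion).** *Let $(C_0^n,C_1^n)_{n\in\omega}$ be separable pairs of uniformly $\Pi^0_1$ classes. For every positive hyperarithmetic $Y$, there are a positive hyperarithmetic $X\subseteq Y$ and a hyperarithmetic $h\colon\omega\to\{0,1\}$ such that $X$ avoids $C^n_{h(n)}$ for all $n$.*

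*Proof.* The relation "$D_j$ is a positive subset of $D_i$ that avoids $C^n_\varepsilon$" is $\Pi^1_1$. Uniformise it by (H3), and iterate the resulting function from an index of $Y$. This gives $h$ and positive sets $Y=Y_0\supseteq Y_1\supseteq\cdots$ such that $Y_{n+1}$ avoids $C^n_{h(n)}$. A total function with a $\Pi^1_1$ graph is $\Delta^1_1$, so $h$ and the sequence $(Y_n)$ are hyperarithmetic.

Let $F_n$ be the first finite subset of $Y_n$ that is not $n$-small. Then $X=\bigcup_nF_n$ is positive and hyperarithmetic, and $X\setminus Y_n$ is finite for every $n$. ∎

**Theorem 6.3 (Hyperarithmetic Witness).** *Some infinite hyperarithmetic set avoids $P$.*

*Proof.* Fix $k\in\omega$. For finite $F$, let
$$C_0(F)=\{A\in P:F\subseteq A,\ k\notin A\},\qquad C_1(F)=\{A\in P:F\subseteq A,\ k\in A\}.$$
Call $F$ *good* if this pair is separable.

We claim that $F$ is good whenever $F\cup\{m\}$ is good for all $m\notin F$. Given a positive hyperarithmetic $Y$, Lemma 6.2 yields $X\subseteq Y$ and $h$ such that $X$ avoids $C_{h(m)}(F\cup\{m\})$ for all $m\notin F$. For some $\varepsilon$, the set $X_\varepsilon=\{m\in X\setminus F:h(m)=\varepsilon\}$ is positive. A member of $C_\varepsilon(F)$ that contains some $m\in X_\varepsilon$ belongs to $C_{h(m)}(F\cup\{m\})$, and is therefore almost disjoint from $X$. Hence $X_\varepsilon$ avoids $C_\varepsilon(F)$, which proves the claim.

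If $\emptyset$ were not good, the claim would give a strictly increasing chain of finite sets that are not good. For each of them, both classes are nonempty. By compactness, the infinite union of the chain would lie in a member of $P$ that omits $k$ and in one that contains $k$. This is impossible, so $\emptyset$ is good.

Now apply Lemma 6.2 to the pairs $(C_0(\emptyset),C_1(\emptyset))$ for all $k$, starting from $Y=\omega$. We obtain $X$ and $h$ such that the only member of $P$ that can have infinite intersection with $X$ is $H=\{k:h(k)=0\}$. If $H\notin P$, take $X$. Otherwise, take $X\setminus H$, which is infinite because $X$ is positive. ∎

By Theorem 5.4, no single $0^{(\alpha)}$ computes such witnesses for all $P$, even if $P$ is required to be countable.

## 7. Related Work

Lempp et al. [6] treat lists of computable sets that form a mad family as a mass problem, and show it to be equivalent to the problem of listing a maximal tower. The question about $\Pi^0_1$ classes is recorded as open in [1], and we know of no earlier solution.

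Mathias's theorem comes from his work on happy families [7]. Törnquist [13] later proved it by an ordinal analysis of trees. The use of positive sets, fusion, and well-foundedness in Section 6 follows these proofs in outline.

The idea of making each member of a maximal family code its own construction is due to Miller [8], who used it to obtain a coanalytic mad family under $V=L$. Horowitz and Shelah [4] used coding to construct a Borel maximal eventually different family of functions, and Schrittesser [10] found effectively closed and compact ones. Those families are maximal outright, which Mathias's theorem rules out for closed almost disjoint families.

The branch family of Example 1.1 is classical. So is the coding of singletons into countable $\Pi^0_1$ classes by recording witnesses in the lengths of gaps; see Jockusch and McLaughlin [5] and Cenzer et al. [2]. The guesses of Section 4 are an instance of the tree method for priority arguments [12, Chapter XIV].

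## 8. Conclusion

A $\Pi^0_1$ class can be a mad family among the computable sets, and the same is true at every bounded level of the hyperarithmetic hierarchy. For all hyperarithmetic sets together, it remains true of the members that lie in the ideal, but the class as a whole can no longer be almost disjoint.

Two questions remain. Theorem 4.4 uses the computability of the limit points, and we do not know whether a single noncomputable limit point would suffice for a positive answer to Nies's question. We also do not know the exact strength, in second-order arithmetic, of Mathias's theorem for closed families.
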